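# A Short Proof of the Constant-Gap Theorem for the Gaussian Interference Channel with a Degraded Broadcasting Relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of a theorem of Zhou and Yu: in the weak-relay regime, Han–Kobayashi coding with generalized hash-and-forward (GHF) relaying comes within a constant gap of the capacity region of the Gaussian relay-interference channel. Given any reliable code, we measure the information that each transmitter leaks to the unintended receiver, and use these two numbers as the common-message rates of a Han–Kobayashi code. The converse and the achievability condition are then the same inequality, up to a loss given by one $2\times2$ determinant. No bounds on $R_1+R_2$, $2R_1+R_2$ or $R_1+2R_2$ are needed. The argument recovers the original gap at the original quantization level. With quantization at the noise level it gives the smaller gap $\frac12\log(4+\rho)$, where $\rho$ is the weak-relay parameter. The degraded broadcasting relay and the relay with a single link are also covered.

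## I. Introduction

A relay at the boundary of two cells hears both base stations, so one description of its observation can help both receivers against interference. Zhou and Yu [1] modelled this situation as a two-user Gaussian interference channel whose relay listens in band and has an out-of-band digital link to each receiver.

Let $g_1,g_2$ be the gains from the transmitters to the relay, and let $h_{12},h_{21}$ be the interfering gains. The main theorem of [1] concerns the *weak-relay regime*

$$g_1^2\le\rho\, h_{12}^2,\qquad g_2^2\le\rho\, h_{21}^2. \tag{1}$$

It states that a fixed power splitting and a fixed quantizer achieve the capacity region to within

$$\delta^*=\frac12\log\left(2+\frac{\rho+\sqrt{\rho^2+16\rho+16}}{2}\right) \tag{2}$$

bits per user. The purpose of this paper is to prove this theorem simply and from first principles.

### A. Related Work

For the channel without a relay, Etkin, Tse and Wang [2] showed that the Han–Kobayashi scheme [3] is within a constant gap of capacity when each private signal reaches the other receiver at the noise level. Chong, Motani, Garg and El Gamal [4] gave a compact form of the Han–Kobayashi region, using the fact that a receiver may err on the interferer's common message.

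GHF was introduced by Razaghi and Yu [5]. It was combined with rate splitting in [6], which proves a constant gap for a shared relay link of small rate. It is closely related to quantize-map-and-forward [7] and noisy network coding [8]. The scheme analyzed below, including its nested relay messages, is that of [1].

The proof in [1] has three parts. The converse consists of 26 inequalities, many of them obtained from the multiple-antenna bounds of [9]. Achievability uses the error analysis of [6], followed by Fourier–Motzkin elimination. Nine estimates per receiver are then used to match the two regions case by case. We know of no other proof of the theorem. Later work on a related model [10] also derives a long list of weighted-sum bounds.

The closest precedent for our converse is that of Telatar and Tse [11], which builds on El Gamal and Costa [12]; see also [13, Ch. 6]. We use their genie, an independent copy of the noisy interference. Relay-free counterparts of our four inequalities per receiver occur there as intermediate steps, and are added together so that the multi-letter terms cancel. The leaked information is the "disturbance rate" of Bandemer and El Gamal [14], who linked it to superposition coding for a single transmitter. Our relay quantizes with the likelihood encoder of Song, Cuff and Poor [15], whose analysis is the soft-covering argument of [16].

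### B. Main Contributions

*1) Leakage as the common rate.* We keep the multi-letter terms of the converse and use them as code parameters. Their values never have to be known. Each converse inequality then corresponds to one type of decoding error, so the common rates need not be eliminated.

*2) A single loss term.* Residual interference and quantization noise are treated together as one two-dimensional noise. Its entropy bounds the loss in every constraint. For every quantization level $\mathsf q\ge1$, the gap is $\frac12\log(2\mathsf q+2+\rho)$.

*3) A self-contained proof.* No coding theorem or outer bound is quoted. We use only elementary information inequalities (including Fano's and the Gaussian maximum-entropy bound), the concavity of $\log\det$, and the law of large numbers.

### C. Organization of This Paper

Section II and Appendix A prove the gap to capacity. Section III treats a single relay link, and Section IV concludes. Appendix B translates the result into the explicit regions of [1], which recovers the theorem in its original wording. The gap to capacity does not depend on Appendix B.

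## II. Gaussian Relay-Interference Channel: General Case

### A. Channel Model and Definitions

Throughout, $\{i,j\}=\{1,2\}$, logarithms are in base 2, $x^+=\max\{x,0\}$, and boldface denotes sequences of length $n$. The channel is

$$Y_i=h_{1i}X_1+h_{2i}X_2+Z_i,\qquad Y_R=g_1X_1+g_2X_2+Z_R, \tag{3}$$

with real gains and independent $\mathcal N(0,1)$ noises. The messages are independent and uniform, and each input has average power at most one. The relay sends receiver $i$ a function $V_i$ of $\mathbf Y_R$ that takes at most $2^{n\mathsf C_i}$ values. Receiver $i$ decodes its message from $(\mathbf Y_i,V_i)$.

A pair $(R_1,R_2)\ge0$ is achievable if there are codes with vanishing error probability whose message sets have sizes $M_k$ with $\liminf\frac1n\log M_k\ge R_k$. The achievable pairs form a closed set, the capacity region.

Write $c_1=h_{12}$ and $c_2=h_{21}$ for the interfering gains. The Etkin–Tse–Wang private powers are

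$$P_k=1/\max\{1,c_k^2\}.$$

For a power vector $v=(v_1,v_2)$, define

$$\psi_i(v)=\tfrac12\log(1+h_{1i}^2v_1+h_{2i}^2v_2),$$

$$\Psi_i(v)=\tfrac12\log\det\big(I+H_i\operatorname{diag}(v)H_i^T\big),\qquad H_i=\begin{pmatrix}h_{1i}&h_{2i}\\ g_1&g_2\end{pmatrix}.$$

A set $B\subseteq\{1,2\}$ will list the users whose common messages are known. Let $v^B_k=P_k$ for $k\in B$ and $v^B_k=1$ otherwise, and put

$$F_i(B)=\min\{\psi_i(v^B)+\mathsf C_i,\ \Psi_i(v^B)\}. \tag{4}$$

This is the cut-set bound on the total information reaching receiver $i$ from independent inputs of powers $v^B$. For numbers $T_1,T_2$, write $T_B=\sum_{k\in B}T_k$. For random variables, $W_B$ means $(W_k)_{k\in B}$.

### B. Outer Bound and Achievable Rate Region

**Theorem 1 (Outer Bound).** *The capacity region is contained in the set $\mathcal O$ of pairs $(R_1,R_2)\ge0$ for which there exist $T_1,T_2\ge0$ with*

$$R_i+T_j-T_B\le F_i(B)\qquad\text{for } i=1,2\text{ and all }B\subseteq\{1,2\}. \tag{5}$$

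*Proof.* Take codes achieving $(R_1,R_2)$, and write $\mathbf X=(\mathbf X_1,\mathbf X_2)$. With new independent standard Gaussian noises $\mathbf Z_k'$, define

$$\mathbf S_k=c_k\mathbf X_k+\mathbf Z_k',\qquad T_k=\tfrac1nI(\mathbf X_k;\mathbf S_k).$$

The inputs are independent, so $nT_j=I(\mathbf X_j;\mathbf Y_i|\mathbf X_i)$ and $nT_B=I(\mathbf X;\mathbf S_B)$. By Fano's inequality and the chain rule,

$$\begin{aligned}
n(R_i+T_j)-o(n)&\le I(\mathbf X_i;\mathbf Y_i,V_i)+I(\mathbf X_j;\mathbf Y_i|\mathbf X_i)\\
&\le I(\mathbf X;\mathbf Y_i,V_i,\mathbf S_B)\\
&=nT_B+I(\mathbf X;\mathbf Y_i,V_i|\mathbf S_B).
\end{aligned}$$

From $\mathbf S_k$ one can estimate $\mathbf X_k$ with mean-square error at most $P_k$ per symbol. The maximum-entropy bound therefore shows that the last term is at most $nF_i(B)$; this is Lemma 1 in Appendix A.

Thus (5) holds up to $o(1)$. The $T_k$ depend on $n$, but the case $B=\emptyset$ shows that they are bounded. Passing to a convergent subsequence gives (5). ∎

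For the achievable region, fix a quantization level $\mathsf q>0$. Let $U_k\sim\mathcal N(0,P_k)$, $W_k\sim\mathcal N(0,1-P_k)$ and $\eta\sim\mathcal N(0,\mathsf q)$ be independent of each other and of the channel noises. In (3), set

$$X_k=U_k+W_k,\qquad \hat Y_R=Y_R+\eta.$$

All single-letter entropies below refer to this Gaussian law, and $p(\cdot)$ denotes densities under its $n$-fold product.

Subtracting the contributions of $U_i,W_1,W_2$ from $(Y_i,\hat Y_R)$ leaves the effective noise

$$N_i=(c_jU_j+Z_i,\ \ g_jU_j+Z_R+\eta).$$

Define

$$f_i(B)=\min\big\{h(Y_i|W_B)+h(\eta)+\mathsf C_i,\ \ h(Y_i,\hat Y_R|W_B)\big\}-h(N_i). \tag{6}$$

**Theorem 2 (Achievable Rates).** *Suppose that $r_1,r_2\in\mathbb R$ and $T_1,T_2\ge0$ satisfy*

$$r_i+T_j-T_B\le f_i(B)\qquad\text{for } i=1,2\text{ and all }B\subseteq\{1,2\}. \tag{7}$$

*Then Han–Kobayashi coding with GHF relaying achieves $(r_1^+,r_2^+)$.*

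The theorem assumes neither $r_k\ge0$ nor $T_k\le r_k$, so no boundary cases arise when it is applied.

*Proof.* Fix $\epsilon>0$, let $I_R=I(Y_R;\hat Y_R)=h(\hat Y_R)-h(\eta)$, and set

$$M_k=\lceil2^{n(r_k-5\epsilon)}\rceil,\qquad J_k=\lceil2^{nT_k}\rceil,\qquad M_R=\lceil2^{n(I_R+\epsilon)}\rceil.$$

*Encoding.* Draw independent codewords $\mathbf U_k(m)$, $\mathbf W_k(t)$ and $\hat{\mathbf Y}(l)$ for $0\le m<M_k$, $0\le t<J_k$ and $0\le l<M_R$. Their entries are i.i.d. copies of $U_k$, $W_k$ and $\hat Y_R$, respectively. The common part of message $m_k$ is $t_k=m_k\bmod J_k$, and transmitter $k$ sends $\mathbf U_k(m_k)+\mathbf W_k(t_k)$.

The relay chooses an index $L=l$ with probability proportional to

$$\lambda_l=\frac{p(\hat{\mathbf Y}(l)\,|\,\mathbf Y_R)}{p(\hat{\mathbf Y}(l))},$$

and sends $V_i=L\bmod2^{\lfloor n\mathsf C_i\rfloor}$.

*Decoding.* Call $(\mathbf u_i,\mathbf w_1,\mathbf w_2,\mathbf y_i,\hat{\mathbf y})$ typical if each of the densities

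$$p(\mathbf y_i,\hat{\mathbf y}|\mathbf u_i,\mathbf w_1,\mathbf w_2),\quad p(\hat{\mathbf y}),\quad p(\mathbf y_i|\mathbf w_B),\quad p(\mathbf y_i,\hat{\mathbf y}|\mathbf w_B)\qquad(B\subseteq\{1,2\})$$

is within a factor $2^{n\epsilon}$ of $2^{-nh}$, where $h$ is the corresponding differential entropy. For the first density, this entropy is $h(N_i)$.

Receiver $i$ looks for a triple $(m_i',t_j',l')$ such that $l'$ has residue $V_i$ and the associated codewords form a typical tuple with $\mathbf Y_i$. Here $t_i'=m_i'\bmod J_i$. It outputs $m_i'$ from any such triple.

*Quantization.* We may analyze an ideal experiment in which $L$ is uniform and independent of the messages, codebooks and noises, and the single codeword $\hat{\mathbf Y}(L)$ is then replaced by $\mathbf Y_R+\boldsymbol\eta$.

To see this, take densities relative to the original law of the messages, codebooks and channel noises. The outcome $L=l$ has density $\lambda_l/\sum_s\lambda_s$ in the real experiment and $\lambda_l/M_R$ in the ideal one. The $L^1$ distance between the experiments is therefore $\mathbb E\,|M_R^{-1}\sum_l\lambda_l-1|$.

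Given $\mathbf Y_R$, the $\lambda_l$ are i.i.d. with mean one. Split each according to whether it exceeds $\tau=2^{n(I_R+\epsilon/2)}$. The part $\lambda_l\mathbf 1\{\lambda_l\le\tau\}$ has conditional variance at most $\tau$, so the distance is at most

$$\sqrt{\tau/M_R}+2\,\mathbb E\big[\lambda_0\mathbf 1\{\lambda_0>\tau\}\big].$$

The first term is at most $2^{-n\epsilon/4}$. The expectation is the probability that $p(\hat{\mathbf y}|\mathbf y_R)/p(\hat{\mathbf y})>\tau$ for $n$ i.i.d. copies of $(Y_R,\hat Y_R)$. It tends to zero by the law of large numbers.

*Error probability.* In the ideal experiment, condition on $(m_1,m_2,L)$. The true tuple is i.i.d. with the Gaussian law above, so it is typical with probability tending to one.

Consider a competing triple with $m_i'\ne m_i$, and let $B=\{k:t_k'=t_k\}$. Its codewords $\mathbf U_i(m_i')$ and $\mathbf W_k(t_k')$, $k\notin B$, were not transmitted. Hence, given the competitor's $(\mathbf u_i,\mathbf w_1,\mathbf w_2)$, the pair $(\mathbf Y_i,\hat{\mathbf Y}(l'))$ has density $p(\mathbf y_i,\hat{\mathbf y}|\mathbf w_B)$ if $l'=L$, and $p(\mathbf y_i|\mathbf w_B)\,p(\hat{\mathbf y})$ otherwise.

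The pairs $(\mathbf y_i,\hat{\mathbf y})$ that complete a typical tuple occupy volume at most $2^{n(h(N_i)+\epsilon)}$. Multiplying this volume by the upper bounds on the densities, the competitor is typical with probability at most

$$2^{-n[h(Y_i,\hat Y_R|W_B)-h(N_i)-2\epsilon]}\qquad\text{if }l'=L, \tag{8}$$

$$2^{-n[h(Y_i|W_B)+h(\hat Y_R)-h(N_i)-3\epsilon]}\qquad\text{if }l'\ne L. \tag{9}$$

Among $M$ consecutive integers, at most $(M-1)/b$ others are congruent to a given one modulo $b$. So at most $2\cdot2^{n(I_R+\epsilon-\mathsf C_i)}$ indices $l'\ne L$ have residue $V_i$. Summing (8) and (9) over $l'$ gives at most $3\cdot2^{-n(f_i(B)-4\epsilon)}$.

For a given $B$, there are at most $(M_i-1)/J_i$ choices of $m_i'$ if $i\in B$, and at most $M_i-1$ otherwise. There is one choice of $t_j'$ if $j\in B$, and there are $J_j-1$ otherwise. This makes at most $2^{n(r_i+T_j-T_B-5\epsilon)}$ pairs $(m_i',t_j')$. By (7), the four sets $B$ together contribute at most $12\cdot2^{-n\epsilon}$ to the error probability.

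*Power constraint.* Run the argument with $U_k,W_k$ scaled by a factor slightly below one, chosen so that each $f_i(B)$ changes by less than $\epsilon/2$. The error probability still vanishes. A transmitter whose codeword has energy above $n$ sends zero instead, which happens with vanishing probability. Finally, fix a good realization of the codebooks and of the relay's randomness, and let $\epsilon\to0$. ∎

### C. Constant Gap in the Weak-Relay Regime

Conditions (5) and (7) have the same form, so it remains only to compare $f_i$ with $F_i$.

**Theorem 3 (Constant Gap).** *Assume (1), let $\mathsf q\ge1$, and put*

$$\delta=\tfrac12\log(2\mathsf q+2+\rho). \tag{10}$$

*Use the Etkin–Tse–Wang power splitting and GHF with quantization level $\mathsf q$.*

*(i) For every $(R_1,R_2)\in\mathcal O$, and hence for every pair in the capacity region, the scheme achieves $\big((R_1-\delta)^+,(R_2-\delta)^+\big)$.*

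*(ii) The outer bound $\overline{\mathcal C}$ of [1, Theorem 1] is contained in $\mathcal O$. For every $(R_1,R_2)\in\mathcal O$, the pair $(R_1-\delta,R_2-\delta)$ satisfies the seven upper constraints of [1, Theorem 2], evaluated for this scheme.*

*Proof.* Let $h_0=\frac12\log2\pi e$. Given $W_B$, the inputs are independent Gaussians with variances $v^B$. Thus

$$h(Y_i|W_B)=\psi_i(v^B)+h_0,\qquad h(Y_i,Y_R|W_B)=\Psi_i(v^B)+2h_0. \tag{11}$$

Adding the independent noise $\eta$ to $Y_R$ cannot decrease the second entropy, and $\mathsf q\ge1$ gives $h(\eta)\ge h_0$. So the minimum in (6) is at least $F_i(B)+2h_0$.

Next, $c_j^2P_j\le1$, and (1) gives $g_j^2P_j\le\rho$. Hence

$$\det\operatorname{Cov}(N_i)=(1+\mathsf q)(1+c_j^2P_j)+g_j^2P_j\le2\mathsf q+2+\rho. \tag{12}$$

That is, $h(N_i)\le2h_0+\delta$, and therefore

$$f_i(B)\ge F_i(B)-\delta. \tag{13}$$

If $(R_1,R_2,T_1,T_2)$ satisfies (5), then $r_k=R_k-\delta$ satisfies (7) with the same $T_1,T_2$. Theorem 2 gives (i). Part (ii) is (13) rewritten in the notation of [1]; see Appendix B. ∎

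The quantization level in [1] is

$$\mathsf q^*=\frac{\sqrt{\rho^2+16\rho+16}-\rho}{4}.$$

It is at least one, because $\rho^2+16\rho+16\ge(\rho+4)^2$. At this level (10) equals (2), so Theorem 3 contains [1, Theorem 3].

The choice $\mathsf q=1$ gives the gap $\frac12\log(4+\rho)$, which is strictly smaller for every $\rho>0$. At $\rho=1$ it is $1.1610$ bits, compared with $1.2128$ bits.

### D. Gaussian Relay-Interference Channel with a Broadcasting Relay

**Corollary 1.** *Let $\mathsf C_1\le\mathsf C_2$. Theorem 3 remains true when $V_1$ is required to be a function of $V_2$.*

*Proof.* The requirement can only shrink the capacity region, so Theorem 1 still applies. The scheme already meets it, since $V_1=V_2\bmod2^{\lfloor n\mathsf C_1\rfloor}$. ∎

## III. Gaussian Relay-Interference Channel with a Single Digital Link

When $\mathsf C_2=0$, half of condition (1) can be dropped [1, Theorem 4]. The argument above explains this: the loss (12) at receiver 1 involves $g_2$ but not $g_1$.

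**Theorem 4.** *Suppose that $\mathsf C_2=0$ and $g_2^2\le\rho h_{21}^2$. Let $\mathsf q\ge1$, and let $\delta$ be given by (10). For every $(R_1,R_2)\in\mathcal O$, the pair $\big((R_1-\delta)^+,(R_2-\frac12)^+\big)$ is achievable.*

*Proof.* Inequality (13) still holds for $i=1$. Receiver 2 ignores the relay, deleting $\hat{\mathbf y}$ and $l'$ from its test. Only (8) then arises, with $\hat Y_R$ and the second coordinate of $N_2$ deleted. The proof of Theorem 2 therefore applies with $f_2(B)$ replaced by

$$h(Y_2|W_B)-h(c_1U_1+Z_2)\ge\psi_2(v^B)-\tfrac12\ge F_2(B)-\tfrac12.$$

Take $r_1=R_1-\delta$ and $r_2=R_2-\frac12$. ∎

## IV. Conclusion

Every reliable code for the relay-interference channel specifies a rate split, namely the information that each input leaks to the other receiver. With this split, the converse bounds exactly the exponents that count competing codewords in the Han–Kobayashi decoder. The gap is then at most the excess entropy of the effective noise, and the weak-relay condition is used only to bound its determinant. When the relay gains are unboundedly stronger than both the interfering gains and the noise, this determinant is unbounded and the argument gives no uniform gap.

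## Appendix

### A. A Useful Inequality

**Lemma 1.** *In the setting of the proof of Theorem 1, $I(\mathbf X;\mathbf Y_i,V_i|\mathbf S_B)\le nF_i(B)$.*

*Proof.* The message $V_i$ has entropy at most $n\mathsf C_i$ and is a function of $\mathbf Y_R$. So the left side is at most

$$\min\big\{I(\mathbf X;\mathbf Y_i|\mathbf S_B)+n\mathsf C_i,\ \ I(\mathbf X;\mathbf Y_i,\mathbf Y_R|\mathbf S_B)\big\}.$$

Both outputs have the form $H\mathbf X+\mathbf Z$, where $H$ is the first row of $H_i$ or all of $H_i$, and $\mathbf Z$ is independent of $(\mathbf X,\mathbf S_B)$.

Put $\tilde{\mathbf X}_k=\mathbf X_k$ for $k\notin B$, and

$$\tilde{\mathbf X}_k=\mathbf X_k-\frac{c_k}{1+c_k^2}\mathbf S_k=\frac{\mathbf X_k-c_k\mathbf Z_k'}{1+c_k^2}\qquad\text{for }k\in B.$$

In the second case the average power is at most $1/(1+c_k^2)\le P_k$. The sequences $\tilde{\mathbf X}_1$ and $\tilde{\mathbf X}_2$ are independent, so their covariance matrix $\Sigma_t$ at time $t$ is diagonal, and $\frac1n\sum_t\Sigma_t\preceq\operatorname{diag}(v^B)$. Since $\mathbf X-\tilde{\mathbf X}$ is a function of $\mathbf S_B$,

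$$\begin{aligned}
I(\mathbf X;H\mathbf X+\mathbf Z|\mathbf S_B)&=h(H\tilde{\mathbf X}+\mathbf Z|\mathbf S_B)-h(\mathbf Z)\\
&\le\sum_{t=1}^n\tfrac12\log\det(I+H\Sigma_tH^T)\\
&\le\tfrac n2\log\det\big(I+H\operatorname{diag}(v^B)H^T\big).
\end{aligned}$$

The first inequality drops the conditioning and applies the maximum-entropy bound at each time. The second uses the concavity and monotonicity of $\log\det$. The two choices of $H$ give the two terms of (4). ∎

### B. Proof of Theorem 3(ii)

Only the definitions of the two regions in [1] are used here. Write

$$A_i=F_i(\{1,2\}),\quad D_i=F_i(\{j\}),\quad E_i=F_i(\{i\}),\quad G_i=F_i(\emptyset).$$

The functions $\psi_i$ and $\Psi_i$ are nondecreasing in each coordinate, so $D_i,E_i\le G_i$.

*1) The region $\mathcal O$ as a polygon.* Written out, (5) says

$$R_i\le D_i,\quad R_i-T_i\le A_i,\quad R_i+T_j-T_i\le E_i,\quad R_i+T_j\le G_i. \tag{14}$$

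Adding these so that $T_1$ and $T_2$ cancel gives, for $i=1,2$, the seven inequalities

$$\begin{aligned}
R_i&\le D_i, & R_1+R_2&\le A_i+G_j,\\
R_1+R_2&\le E_1+E_2,\qquad & 2R_i+R_j&\le A_i+G_i+E_j.
\end{aligned} \tag{15}$$

Conversely, assume (15). Put $\ell_i=(R_i-A_i)^+$ and $T_i=\max\{\ell_i,\ \ell_j+R_i-E_i\}$. The first two conditions in (14) are immediate. The third follows from $R_1+R_2\le E_1+E_2$. The fourth amounts to

$$R_i+\ell_j\le G_i\qquad\text{and}\qquad R_1+R_2+\ell_i\le G_i+E_j,$$

and both follow from (15) and $D_i,E_i\le G_i$. So $\mathcal O$ is the set of nonnegative pairs satisfying (15).

*2) The achievable region of [1].* Its upper constraints are (15) with each $F_i(B)$ replaced by

$$I(X_i,W_j;Y_i|W_B)+\min\big\{(\mathsf C_i-\xi_i)^+,\ I(X_i,W_j;\hat Y_R|Y_i,W_B)\big\}, \tag{16}$$

where

$$\xi_i=I(Y_R;\hat Y_R|Y_i,X_i,W_j)=h(N_i)-h(Y_i|X_i,W_j)-h(\eta).$$

If $(\mathsf C_i-\xi_i)^+$ is lowered to $\mathsf C_i-\xi_i$, then (16) becomes exactly $f_i(B)$. By (13), expression (16) is therefore at least $F_i(B)-\delta$.

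A constraint on $aR_1+bR_2$ in (15) has $a+b$ terms on its right side, so it loses at most $(a+b)\delta$. This is the sense in which the gap is measured in [1], and it proves the second claim of (ii).

*3) The outer bound of [1].* Expanding the determinant gives

$$\Psi_i(v)=\tfrac12\log\Big(1+(h_{1i}^2+g_1^2)v_1+(h_{2i}^2+g_2^2)v_2+(h_{1i}g_2-h_{2i}g_1)^2v_1v_2\Big).$$

Every bound in [1, Theorem 1] is built from terms $\psi_i(v)+\mathsf C_i$ and $\Psi_i(v)$. In each term, for some set $B$, we have $v_k=1$ for $k\notin B$ and

$$v_k\in\Big\{0,\ \frac1{1+c_k^2},\ \frac1{1+c_k^2+g_k^2}\Big\}\qquad\text{for }k\in B.$$

Thus $v\le v^B$, and each term is at most the corresponding entry of the minimum (4).

The table lists the correspondence. The letters c and r select the first and second entries of (4), for the terms in the order shown. The numbers are equation numbers in [1].

| Right side in (15) | Entries selected, and the bound in [1] |
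|---|---|
| $D_1$ | c and r: (7) |
| $D_2$ | c and r: (8) |
| $A_1+G_2$ | cc: (9), cr: (12), rc: (16), rr: (18) |
| $A_2+G_1$ | cc: (10), cr: (15), rc: (13), rr: (19) |
| $E_1+E_2$ | cc: (11), cr: (14), rc: (17), rr: (20) |
| $A_1+G_1+E_2$ | ccc: (21), rrr: (22), rcr: (23), rrc: (24), ccr: (25), rcc: (26) |
| $A_2+G_2+E_1$ | the previous row with the users exchanged |

In [1, (24)], the final summand $\mathsf{SNR}_2$ is a misprint for $\mathsf{SNR}_{r2}=g_2^2$. We use the latter, as does the comparison in [1, Appendix C].

The only selections missing from the table take c for $A_i$ and r for $G_i$. They are not needed. By (11),

$$\Psi_i(v^B)-\psi_i(v^B)=h(Y_R|Y_i,W_B)-h_0,$$

which is largest at $B=\emptyset$. So whenever c attains the minimum in $A_i$, it also attains the minimum in $G_i$.

Each inequality in (15) is therefore implied by one of the bounds in [1]. Hence $\overline{\mathcal C}\subseteq\mathcal O$. ∎
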